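\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Dual spans and Butler's conjecture]{Dual spans of coherent systems and Butler's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual span attaches to a vector bundle of rank $n$ on a curve, generated by a space of $n+m$ sections, a bundle of rank $m$ generated by the dual space. Butler conjectured that on a general curve of genus $g\geq 3$ this operation generically preserves stability. We show that the conjecture is false in every genus $g \geq 3$. We also prove that it holds, for all $n$ and $m$, as soon as the slope of the bundle exceeds $2g$ (or $10$ if $g=4$).
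\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected complex projective curve, $g\geq 3$ is its genus and $K$ its canonical bundle. A {\it coherent system of type} $(n,d,k)$ on $C$ is a pair $(E,V)$ consisting of a vector bundle $E$ of rank $n$ and degree $d$ and a subspace $V\subset H^0(E)$ of dimension $k$. Suppose that $V$ generates $E$ and that $m=k-n$ is positive. The exact sequence
\begin{equation}\label{eq:def}
0\lra D_{E,V}^*\lra V\otimes\cO_C\lra E\lra 0
\end{equation}
defines a bundle $D_{E,V}$ of rank $m$ and degree $d$. If $H^0(E^*)=0$, then $(D_{E,V},V^*)$ is a generated coherent system of type $(m,d,k)$, the {\it dual span} of $(E,V)$.

Let $S_0(n,d,k)$ be the moduli space of generated coherent systems which are $\alpha$-stable for small $\alpha>0$. This stability condition means that $E$ is semistable and that $\dim (V\cap H^0(F))/\rk F<k/n$ for every proper subbundle $F$ of slope $d/n$. In particular it holds when $E$ is stable. Butler's conjecture \cite{B2}, in the form given in \cite{BMNO}, predicts that on a general curve the dual span defines a birational map
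$$
S_0(n,d,n+m)\dashrightarrow S_0(m,d,n+m)
$$
for all $n$, $m$ and $d$. The dual span is an involution, so this can be tested one type at a time. We say that the conjecture {\it holds for} $(n,d,k)$ if the systems whose dual span lies in $S_0(m,d,k)$ are dense in $S_0(n,d,k)$.

The case $n=1$ has a long history, starting with the theorem of Paranjape and Ramanan \cite{PR} on the canonical system (see also \cite{Mi}). The conjecture was proved in this case by Bhosle, Brambila-Paz and Newstead \cite{BBN}, and Farkas and Larson \cite{FL} showed that the general $D_{E,V}$ is a stable bundle. In higher rank, Butler \cite{B1} proved that $D_{E,V}$ is stable if $E$ is stable of slope $>2g$ and $V=H^0(E)$. There are also results for some types with $n=2$ and few sections (see \cite{BMNO}, \cite{CHL}).

In this paper we decide the conjecture in the negative. On every non-hyperelliptic curve and for every $m\geq 2$ we find a type for which $S_0(n,d,n+m)$ is non-empty and $S_0(m,d,n+m)$ is empty (see Theorem \ref{thm:A}). The simplest is
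$$
(n,d,k)=(2g-2,\ 4g-3,\ 2g).
$$
For $g\geq 4$, every rational number slightly larger than $2$ is the slope $d/n$ of such an example (see Corollary \ref{cor:slopes}). Neither bounding the rank nor assuming both spaces to be non-empty repairs the statement. For a general curve of even genus $g\geq 6$, the space $S_0(4,2g+5,7)$ has a generically smooth component of the expected dimension on which $D_{E,V}$ is nowhere semistable (see Theorem \ref{thm:B} and Proposition \ref{prop:both}).

In the positive direction, we prove the conjecture above a bound for the slope which is independent of $n$ and $m$. It holds on every non-hyperelliptic curve if $d/n>4g-6$, and on every curve of Clifford index at least $2$ if
$$
\frac dn>2g-2+\frac{4}{g-3}
$$
(see Theorem \ref{thm:C}). Thus on a general curve of genus $g\neq 4$ all counterexamples satisfy $2<d/n\leq 2g$ (see Corollary \ref{cor:final}). We do not classify the counterexamples in this interval. In particular, the ranks $n=2$ and $n=3$ remain open there.

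Section 2 contains preliminaries on dual spans of line bundles and on Clifford bounds. In Section 3 we build stable generated bundles by extensions, using the cokernel of a multiplication map. The counterexamples follow in Section 4. In Section 5 we compute the differential of $(E,V)\mapsto D_{E,V}$ and derive an inequality which holds whenever the general dual span is not stable. Section 6 shows that this inequality is impossible for large slope.

\section{Dual spans of line bundles}

Most of this section is known. We write $\mu(Y)$ for the slope of a bundle $Y$ and $\mu^-(Y)$ for the smallest slope in its Harder--Narasimhan filtration. Recall that tensor products of semistable bundles are semistable, and that $H^1(Y)=0$ if $\mu^-(Y)>2g-2$. For a generated bundle $E$ we abbreviate $D_{E,H^0(E)}$ to $D_E$. By \eqref{eq:def}, every bundle $Y$ satisfies
\begin{equation}\label{eq:ker}
\ker\big(V\otimes H^0(Y)\ra H^0(E\otimes Y)\big)=\Hom(D_{E,V},Y).
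\end{equation}

\begin{lem}[\cite{PR}]\label{lem:PR}
Let $G$ be a generated bundle of rank $s\geq1$ with $H^0(G^*)=0$. Then $h^0(\det G)\geq s+1$, and equality implies $G\simeq D_{\det G}$.
\end{lem}

\begin{proof}
The bundle $G$ is generated by $s+1$ general sections. Dualizing gives an exact sequence $0\ra G^*\ra\cO_C^{s+1}\ra\det G\ra 0$, and both assertions follow.
\end{proof}

For the rest of the section $C$ is non-hyperelliptic. As $g\geq3$, there are line bundles $\xi_1,\xi_2$ of degrees $1,2$ without sections. The line bundles $K\otimes\xi_i$ are generated, and we put
$$
S=D_K,\qquad T=D_{K\otimes\xi_1},\qquad R=D_{K\otimes\xi_2}.
$$
We use the notation $[E]=(\rk E,\deg E,h^0(E))$.

\begin{lem}\label{lem:STR}
The bundles $S$, $T$ and $R$ are stable and generated, and
$$
[S]=(g-1,2g-2,g),\quad [T]=(g-1,2g-1,g),\quad [R]=(g,2g,g+1).
$$
\end{lem}

\begin{proof}
The ranks and degrees are clear. Suppose one of the bundles is not stable. Then it has a proper quotient bundle $G$ of rank $s$ and degree $\leq 2s$, where $s\leq g-2$ for $S$ and $T$, and $s\leq g-1$ for $R$. Lemma \ref{lem:PR} gives $h^0(\det G)\geq s+1$. Since $s<g$, the line bundle $\det G$ is special, and Clifford's theorem forces $\det G=K$ and $s=g-1$. So $G\simeq S$ is a quotient of $R$, with kernel $\xi_2$.

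For a generated line bundle $L$, the dual of \eqref{eq:def} and Serre duality show that $h^0(D_L)=h^0(L)$ as soon as
\begin{equation}\label{eq:noether}
H^0(K)\otimes H^0(L)\lra H^0(K\otimes L)
\end{equation}
is surjective. For $L=K$ this is Noether's theorem, so $h^0(S)=g$. As $h^0(R)\geq g+1$ and $h^0(\xi_2)=0$, the quotient $G$ above cannot exist. This proves stability.

For $L=K\otimes\xi_i$ the cokernel of \eqref{eq:noether} is contained in $H^1(S^*\otimes L)=\Hom(\xi_i,S)^*$. This space vanishes for $i=2$, because $S$ is stable of slope $2$. A non-zero map $\xi_1\ra S$ would be a subbundle, for the same reason. Lemma \ref{lem:PR}, applied to the quotient, would give $h^0(K\otimes\xi_1^{-1})\geq g-1$, that is $h^0(\xi_1)>0$. Hence \eqref{eq:noether} is surjective in both cases.
\end{proof}

The next statement goes back to Mercat (see \cite{M1} for slopes $<2$).

\begin{cor}\label{cor:mercat}
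Let $Y\not\simeq S$ be a stable bundle with $0<\mu(Y)\leq 2$. Then the multiplication $H^0(K)\otimes H^0(Y)\ra H^0(K\otimes Y)$ is injective, and
$$
h^0(Y)\leq \Big(1+\frac{\mu(Y)-1}{g}\Big)\rk Y .
$$
\end{cor}

\begin{proof}
The kernel is $\Hom(S,Y)=0$ by \eqref{eq:ker}, and $h^0(K\otimes Y)=\deg Y+(g-1)\rk Y$.
\end{proof}

We shall use two refinements of Clifford's theorem. Let $Y$ be semistable of slope $y$ and let $\lambda=h^0(Y)/\rk Y$. By a theorem of Re \cite{R},
\begin{equation}\label{eq:re}
\lambda\leq \frac{y+1}{2}\qquad\mbox{for }1\leq y\leq 2g-3 .
\end{equation}
If $\Cliff(C)\geq 2$, so that $g\geq5$, then by a theorem of Mercat \cite[Theorem 2.1]{M2},
\begin{equation}\label{eq:me}
\lambda\leq
\begin{cases}
1+\frac{y-1}{g-2}&\mbox{for } 1\leq y\leq 2+\frac{2}{g-4},\\[1mm]
\frac y2&\mbox{for } 2+\frac{2}{g-4}\leq y\leq 2g-4-\frac{2}{g-4}.
\end{cases}
\end{equation}
Define $\kappa=\frac{g-3}{2g-4}$ if $\Cliff(C)\geq2$, and $\kappa=\frac14$ otherwise.

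\begin{lem}\label{lem:cliff}
Every semistable bundle $Y$ with $2\leq\mu(Y)\leq 2g-2$ satisfies
$$
h^1(Y)\leq (g-1)\rk Y-\kappa\deg Y .
$$
\end{lem}

\begin{proof}
By Riemann--Roch the assertion is equivalent to $\lambda\leq(1-\kappa)y$. Let $x=2g-2-y$ be the slope of $K\otimes Y^*$. If $x<1$, no non-zero section of $K\otimes Y^*$ has a zero, so $h^1(Y)\leq\rk Y$. This suffices, since $g-1-\kappa(2g-2)\geq 1$.

Now let $x\geq1$. If $\Cliff(C)<2$, then \eqref{eq:re} gives $\lambda\leq\frac34y$. If $\Cliff(C)\geq2$, then $1-\kappa=\frac{g-1}{2g-4}$, and \eqref{eq:me} gives the assertion for $y\leq 2g-4-\frac2{g-4}$. For larger $y$ we apply \eqref{eq:me} to $K\otimes Y^*$ and obtain
$$
\frac{h^1(Y)}{\rk Y}\leq 1+\frac{x-1}{g-2}\leq\frac{g-1}{g-2}+\kappa x=g-1-\kappa y .
$$
\end{proof}

\section{Extensions of generated bundles}

Let $Q$ and $F$ be generated bundles on an arbitrary curve $C$, with $[Q]=(n,d,k)$ and $[F]=(n',d',k')$. We define
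\begin{align*}
c(Q,F)&=\chi(D_Q\otimes F)-h^0(Q)\,h^0(F)\\
&=dn'+(k-n)\big(d'-n'(g-1)\big)-kk'.
\end{align*}
This number is bilinear in $[Q]$ and $[F]$. Up to sign it is the Euler form of coherent systems of \cite{BGMN}.

\begin{prop}\label{prop:ext}
Let $F$ and $Q$ be stable generated bundles, and write $\mu(F)=p/q$ in lowest terms with $q>0$. Assume that
$$
q\deg Q-p\rk Q=1\qquad\mbox{and}\qquad c(Q,F)>0.
$$
Then there is an extension $0\ra F\ra E\ra Q\ra0$ such that $E$ is stable and generated and $[E]=[F]+[Q]$. Moreover, $D_E$ is an extension of $D_F$ by $D_Q$.
\end{prop}

The proof uses two lemmas, of which the second is a standard argument.

\begin{lem}\label{lem:lift}
If $c(Q,F)>0$, there is a non-split extension $0\ra F\ra E\ra Q\ra 0$ for which $H^0(E)\ra H^0(Q)$ is surjective.
\end{lem}

\begin{proof}
Applying $\Hom(-,F)$ to the sequence \eqref{eq:def} for $Q$, we get an exact sequence
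$$
H^0(Q)^*\otimes H^0(F)\ra H^0(D_Q\otimes F)\ra\Ext^1(Q,F)\ra\Hom(H^0(Q),H^1(F)).
$$
The first map is multiplication of sections, and its cokernel has dimension at least $c(Q,F)$. So the last map, which sends an extension to its coboundary, is not injective.
\end{proof}

\begin{lem}\label{lem:stab}
For $F$ and $Q$ as in Proposition \ref{prop:ext}, every non-split extension $E$ of $Q$ by $F$ is stable.
\end{lem}

\begin{proof}
Put $w(H)=q\deg H-p\rk H$, so that $w(F)=0$ and $w(Q)=w(E)=1$. Let $H\subset E$ be a non-zero subbundle with $\mu(H)\geq\mu(E)$. Then $w(H)\geq 1$. Let $H_1=H\cap F$ and let $H_2$ be the image of $H$ in $Q$. We have $w(H_1)\leq0$, hence $w(H_2)\geq 1$. On the other hand $w(H_2)\leq\rk H_2/\rk Q$, as $Q$ is stable. It follows that $H_2=Q$ and $w(H_1)=0$. Since $F$ is stable, $H_1$ is $0$ or $F$. The first possibility would split the extension, so $H=E$.
\end{proof}

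\begin{proof}[Proof of Proposition \ref{prop:ext}]
Take the extension of Lemma \ref{lem:lift}. It is exact on global sections. Therefore $E$ is generated, $[E]=[F]+[Q]$, and the snake lemma gives $0\ra D_Q\ra D_E\ra D_F\ra0$. Stability is Lemma \ref{lem:stab}.
\end{proof}

\section{Unstable dual spans}

We begin with a non-hyperelliptic curve and the bundles of Lemma \ref{lem:STR}. The values of $c(Q,F)$ for them are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & F=S & F=T & F=R\\ \hline
Q=S & -1 & 0 & 0\\
Q=T & g-2 & g-1 & g\\
Q=R & g-3 & g-2 & g-1
\end{array}
\end{equation}

\begin{lem}\label{lem:Era}
For $r\geq1$ and $0\leq a\leq r(g-3)+1$ there is a stable generated bundle $E_{r,a}$ with
$$
[E_{r,a}]=[T]+(r-1)[R]+a[S].
$$
Its rank is $n=(r+a)g-a-1$, its degree is $2n+1$, and $h^0(E_{r,a})=n+r+a$.
\end{lem}

\begin{proof}
The bundles $R$ and $S$ have slope $2$, and $\deg T-2\rk T=1$. Starting from $Q=T$, we apply Proposition \ref{prop:ext} first $r-1$ times with $F=R$ and then $a$ times with $F=S$. The condition on $c$ holds at each step, since \eqref{eq:table} gives $c(E_{j,0},R)>0$ and
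$$
c(E_{r,j},S)=r(g-3)+1-j .
$$
\end{proof}

For a type $(n,d,k)$ with $m=k-n$, consider the linear functions
$$
\delta=d-(2g-2)m,\qquad \sigma=k-d+(g-1)m .
$$
If $\delta>0$, a semistable bundle of rank $m$ and degree $d$ has no $H^1$, and hence has exactly $k-\sigma$ independent sections. Consequently,
\begin{equation}\label{eq:empty}
\delta>0\ \mbox{ and }\ \sigma>0\quad\Longrightarrow\quad S_0(m,d,k)=\emptyset .
\end{equation}
The pair $(\delta,\sigma)$ equals $(0,1)$ for $[S]$, $(1,0)$ for $[T]$ and $(2,0)$ for $[R]$. So it equals $(2r-1,a)$ for $[E_{r,a}]$. Taking $r=m-a$, we obtain our first main result.

\begin{thm}\label{thm:A}
Let $C$ be non-hyperelliptic. Let $m$ and $a$ be integers with $1\leq a<m$ and $a\leq (m-a)(g-3)+1$, and put $n=mg-a-1$. Then
$$
S_0(n,2n+1,n+m)\neq\emptyset\qquad\mbox{and}\qquad S_0(m,2n+1,n+m)=\emptyset .
$$
In particular, taking $a=1$, Butler's conjecture fails for every $g\geq3$ and every $m\geq2$.
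\end{thm}

For $m=2$ the example is an extension $E$ of $T$ by $S$. Its dual span is an extension of $K$ by $K\otimes\xi_1$.

\begin{rem}
Stable bundles of slope slightly above $2$ with many sections have been constructed by Mercat and by Lange and Newstead as elementary transformations of sums of copies of $S$ (see \cite{M2}, \cite{LN}). The sections obtained in that way generate only a proper subsheaf. The new feature of the bundles $E_{r,a}$ is that they are generated.
\end{rem}

\begin{cor}\label{cor:slopes}
Let $C$ be non-hyperelliptic of genus $g\geq4$. Every rational number $\mu$ with $2<\mu\leq 2+\frac1{g(g+2)}$ is the slope $d/n$ of a type with $S_0(n,d,n+m)\neq\emptyset$ and $S_0(m,d,n+m)=\emptyset$.
\end{cor}

\begin{proof}
For $l\geq g(g+2)$ write $l+1=m_0g-a$ with $1\leq a\leq g$. Then $r=m_0-a\geq3$, so $a\leq 3g-8\leq r(g-3)+1$. Thus Lemma \ref{lem:Era} provides a bundle $E(l)=E_{r,a}$ of rank $l$ and degree $2l+1$ with $\delta,\sigma>0$. This settles $\mu=2+\frac1l$.

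For any two of the bundles of Lemma \ref{lem:Era}, table \eqref{eq:table} gives
$$
c(E_{r,a},E_{r',a'})\geq c(T,T)+a'\big(r(g-3)+1-a\big)>0 .
$$
So $c$, $\delta$ and $\sigma$ are positive on all non-empty sums of the classes $[E(l+1)]$ and $[E(l)]$.

The pair $(F,Q)=(E(l+1),E(l))$ satisfies $\rk F\deg Q-\deg F\rk Q=1$. If $E$ is the extension given by Proposition \ref{prop:ext}, the pairs $(F,E)$ and $(E,Q)$ satisfy the same equation, and we can repeat the construction. Each step replaces two slopes by their mediant. Every rational number between $2+\frac1{l+1}$ and $2+\frac1l$ is an iterated mediant of these two fractions, so the assertion follows from \eqref{eq:empty}.
\end{proof}

In these examples $n$ grows with $g$. To get examples of fixed rank we replace $K$ by a pencil. For the rest of the section, $C$ is a general curve of even genus $g=2h-2\geq6$. We use the Brill--Noether theory of \cite{ACGH}. The gonality of $C$ is $h$, and $W^1_h$ is finite and non-empty. Fix $A\in W^1_h$. It is generated with $h^0(A)=2$, and the injectivity of the Petri map gives $H^1(A^2)=0$.

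\begin{lem}\label{lem:blocks}
There are generated line bundles $B$ and $N$ with $[B]=(1,h+1,2)$ and $[N]=(1,2h,3)$ such that $P=D_N$ is stable, $[P]=(2,2h,3)$, and
\begin{equation}\label{eq:van}
H^1(X\otimes Y)=0\qquad\mbox{for } X\in\{A,B,N\},\ Y\in\{A,B,P\}.
\end{equation}
\end{lem}

\begin{proof}
Let $p\in C$ and let $B$ be general in a component of $W^1_{h+1}$ containing $A(p)$. This component has dimension $2$, whereas the pencils with a base point form a curve. So $B$ is generated, and $h^0(B)=2$ because $W^2_{h+1}=\emptyset$.

Let $N$ be general in the open set of non-special generated line bundles in $\Pic^{2h}(C)$. This set contains $A^2$. Since $H^0(A^2)$ is the symmetric square of $H^0(A)$, we have $D_{A^2}=A\oplus A$. Hence \eqref{eq:van} holds when $(B,N)$ specializes to $(A(p),A^2)$, and by semicontinuity it holds for general $B$ and $N$.

A line bundle quotient $G$ of $P$ is generated and non-trivial, so $\deg G\geq h$. In case of equality $G\in W^1_h$. As $h^0(P)\geq 3>h^0(G)$, the line bundle $N\otimes G^{-1}$ of degree $h<g$ then has a section. This is impossible for general $N$, so $P$ is stable. Finally, \eqref{eq:ker} with $D_A=A$ shows that $H^0(A)\otimes H^0(P)$ injects into $H^0(A\otimes P)$, which has dimension $6$ by \eqref{eq:van}. Thus $h^0(P)=3$.
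\end{proof}

The expected dimension of $S_0(n,d,k)$ is
$$
\beta=n^2(g-1)+1-k\big(k-d+n(g-1)\big).
$$
By \cite[Proposition 3.10]{BGMN}, the space is smooth of dimension $\beta$ at $(E,V)$ if the Petri map $V\otimes H^0(K\otimes E^*)\ra H^0(K\otimes E\otimes E^*)$ is injective. By \eqref{eq:ker} and Serre duality this condition reads $H^1(D_{E,V}\otimes E)=0$.

\begin{thm}\label{thm:B}
Let $C$ be a general curve of genus $g=2h-2\geq6$, and let $n\geq4$ with $(g,n)\neq(6,5)$. Put $d=nh+1$ and $m=\lceil n/2\rceil+1$. Then $S_0(n,d,n+m)$ has a generically smooth component of dimension $\beta$ on which $D_{E,V}$ is nowhere semistable. In particular, Butler's conjecture fails for $(4,2g+5,7)$.
\end{thm}

\begin{proof}
We compute
\begin{gather*}
c(B,P)=2,\qquad c(P,P)=2h-3,\\
c(B,A)=0,\qquad c(P,A)=h-3,\qquad c(A,A)=-1.
\end{gather*}
Write $n=1+2j+a$ with $a\in\{1,2\}$. The hypotheses imply $j\geq 1$ and $a\leq j(h-3)$. The bundles $P$ and $A$ have slope $h$, and $\deg B-h=1$. Starting from $Q=B$, we may therefore apply Proposition \ref{prop:ext} first $j$ times with $F=P$ and then $a$ times with $F=A$. The result is a stable generated bundle $E_0$ with
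$$
[E_0]=[B]+j[P]+a[A]=(n,d,n+m).
$$
It has a filtration with quotients among $A,P,B$, and $D_{E_0}$ has one with quotients among $D_A=A$, $D_P=N$, $D_B=B$. By \eqref{eq:van},
$$
H^1(D_{E_0}\otimes E_0)=0\qquad\mbox{and}\qquad H^1(A\otimes E_0)=0 .
$$
The first equation shows that $S_0(n,d,n+m)$ is smooth of dimension $\beta$ at $(E_0,H^0(E_0))$. The second remains true for all $(E,V)$ in a neighbourhood of this point. For such a system,
$$
h^0(A\otimes E)=3n+1<2(n+m)=\dim V\otimes H^0(A).
$$
By \eqref{eq:ker} there is a non-zero map $D_{E,V}\ra A$. Since $d/m>h$, the bundle $D_{E,V}$ is not semistable. This is a closed condition, so it holds on the whole component.
\end{proof}

\begin{prop}\label{prop:both}
If in addition $g$ is divisible by $6$, then $S_0(3,2g+5,7)$ is non-empty.
\end{prop}

\begin{proof}
Put $e=\frac{2g}3+2$. Then $W^2_e$ is a finite set of at least five generated line bundles with $h^0=3$. Let $N_1,N_2,N_3$ be three of them. Each maps $C$ birationally onto a plane curve, because $C$ has no pencil of degree $\leq e/2$ and no map of degree between $2$ and $e$ onto a curve of positive genus. So if $G_0=N_1\oplus N_2\oplus N_3$ and $p\in C$ is general, the restriction $H^0(G_0)\ra G_0|_{p+q}$ is surjective for all $q\in C$.

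Let $G$ be the kernel of a map $G_0\ra\cO_p$ which is non-zero on each summand. Then $\deg G=2g+5$, and by the above $G$ is generated with $h^0(G)=8$. A subsheaf of $G_0$ of rank $s\in\{1,2\}$ and degree $\geq se$ is a sum of some of the $N_i$, and so is not contained in $G$. Hence $G$ is stable. A general $7$-dimensional subspace of $H^0(G)$ generates $G$.
\end{proof}

\section{The differential of the dual span map}

In this section we assume $d>(2g-2)n$. Fix a vector space $V$ of dimension $n+m$. Let $\cQ$ be the open subscheme of the Quot scheme parametrizing the quotients $V\otimes\cO_C\ra E$ such that $E$ is a semistable bundle of rank $n$ and degree $d$ and $V\ra H^0(E)$ is injective. At a point of $\cQ$ we write $D=D_{E,V}$. Since $D$ is generated and $H^1(E)=0$, we have $H^1(D\otimes E)=0$. Hence $\cQ$ is smooth, with tangent space $\Hom(D^*,E)$. The Kodaira--Spencer map of the family of bundles $D^*$ is, up to sign, the coboundary
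\begin{equation}\label{eq:KS}
\Hom(D^*,E)\lra\Ext^1(D^*,D^*)
\end{equation}
of the sequence \eqref{eq:def}.

\begin{prop}\label{prop:diff}
Suppose that the points at which $D$ is stable are not dense in $\cQ$. Then at some point of $\cQ$ there is an exact sequence of non-zero bundles
$$
0\lra G\lra D\lra Y\lra0
$$
with the following properties. The bundle $Y$ is stable, of rank $r$ and slope $\nu>0$. The bundle $G$ has $\mu^-(G)\geq\nu$, rank $s$ and degree $s\nu+\gamma$ with $\gamma\geq0$. The bundle $F=(V\otimes\cO_C)/Y^*$ satisfies
\begin{equation}\label{eq:main}
h^1(Y\otimes F)\geq r\big(s(g-1)+\gamma\big).
\end{equation}
\end{prop}

We test the Kodaira--Spencer map against a generic destabilizing filtration, a method familiar from the work of Dr\'ezet and Le Potier \cite{DL}.

\begin{proof}
Stability is an open condition. So there is a non-empty irreducible open set $U\subset\cQ$ on which $D$ is nowhere stable and $\mu^-(D)=\nu$ is constant. At each point of $U$, the bundle $D$ has a stable quotient $Y$ of slope $\nu$ and rank $r<m$. Its kernel $G$ satisfies $\mu^-(G)\geq\nu$, for otherwise $D$ would have a quotient of slope $<\nu$. Moreover $\nu>0$, since $Y$ is generated and $H^0(Y^*)\subset H^0(D^*)=0$.

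For some $r$, the relative Quot scheme $Z$ of these quotients, with its reduced structure, dominates $U$. By generic smoothness there is a point of $Z$ at which the differential of $Z\ra U$ is surjective. There the subbundle $Y^*\subset D^*$ extends along every tangent vector to $\cQ$. This means that the composition of \eqref{eq:KS} with $\Ext^1(D^*,D^*)\ra\Ext^1(Y^*,G^*)$ is zero.

Consider the exact sequence
\begin{equation}\label{eq:F}
0\lra G^*\lra F\lra E\lra0 .
\end{equation}
The composition above equals
$$
\Hom(D^*,E)\lra\Hom(Y^*,E)\stackrel{\partial}{\lra}\Ext^1(Y^*,G^*),
$$
where $\partial$ is the coboundary of \eqref{eq:F}. The first arrow is surjective, because $\mu^-(G\otimes E)>2g-2$. Therefore $\partial=0$, and $H^1(Y\otimes G^*)$ injects into $H^1(Y\otimes F)$. Now \eqref{eq:main} follows from
$$
h^1(Y\otimes G^*)\geq-\chi(Y\otimes G^*)=r\big(s(g-1)+\gamma\big).
$$
\end{proof}

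\section{Stability of the dual span}

Let $C$ be non-hyperelliptic and let $\mu=d/n>2g-2$. We keep the notation of Proposition \ref{prop:diff} and bound $h^1(Y\otimes F)$ from above, separately for $\nu<2$ and for $\nu\geq2$.

\begin{lem}\label{lem:small}
The inequality \eqref{eq:main} implies $\nu\geq2$.
\end{lem}

\begin{proof}
Suppose $\nu<2$ and put $x=(\nu-1)/g$. By Corollary \ref{cor:mercat}, $h^0(Y)\leq r(1+x)$. Since $Y$ is generated and non-trivial, $h^0(Y)>r$, and so $0<x<1$. By Riemann--Roch,
\begin{equation}\label{eq:h1Y}
h^1(Y)\leq r(g-1)(1-x).
\end{equation}

Let $W$ be the kernel of $V^*\ra H^0(Y)$ and let $W'$ be a complement. Then $F\simeq(W^*\otimes\cO_C)\oplus F_1$ with $F_1=D_{Y,W'}$. By \eqref{eq:ker}, the space $H^1(F_1)^*=\Hom(F_1,K)$ is the kernel of $W'\otimes H^0(K)\ra H^0(Y\otimes K)$. It vanishes by Corollary \ref{cor:mercat}. As $Y$ is generated, it follows that $H^1(Y\otimes F_1)=0$, and so
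$$
h^1(Y\otimes F)=h^1(Y)\dim W .
$$

The multiplication $V^*\otimes H^0(K)\ra H^0(D\otimes K)$ has kernel $\Hom(E,K)=0$, and it maps $W\otimes H^0(K)$ into $H^0(G\otimes K)$. The latter space has dimension $s(\nu+g-1)+\gamma$. Hence $\dim W\leq s(1+x)+\gamma/g$. Together with \eqref{eq:h1Y} this gives
$$
h^1(Y\otimes F)\leq r\big(s(g-1)(1-x^2)+\gamma\big),
$$
contradicting \eqref{eq:main}.
\end{proof}

\begin{lem}\label{lem:large}
If $\nu\geq2$, the inequality \eqref{eq:main} implies $\kappa(\mu+\nu)\leq g-1$.
\end{lem}

\begin{proof}
Let $\bar F$ be the quotient of $F$ by the term of its Harder--Narasimhan filtration which comprises the slopes $>2g-2-\nu$. Then $h^1(Y\otimes F)=h^1(Y\otimes\bar F)$. Since $\bar F$ is generated, its Harder--Narasimhan slopes are non-negative, and those of $Y\otimes\bar F$ lie in $[\nu,2g-2]$. We apply Lemma \ref{lem:cliff} to each graded piece. With $\rho=\rk\bar F$, inequality \eqref{eq:main} yields
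\begin{equation}\label{eq:1}
s(g-1)+\gamma\leq\rho(g-1)-\kappa(\rho\nu+\deg\bar F).
\end{equation}

Let $H$ be the image of $G^*$ in $\bar F$, let $z\leq s$ be its rank, and put $t=\rho-z$. The kernel of $G^*\ra H$ has degree at most $-(s-z)\nu$, so $\deg H\geq -z\nu-\gamma$. By \eqref{eq:F} the sheaf $\bar F/H$ is a quotient of rank $t$ of the semistable bundle $E$, so its degree is at least $t\mu$. Therefore
$$
\rho\nu+\deg\bar F\geq t(\mu+\nu)-\gamma .
$$
Substituting this in \eqref{eq:1}, we find
$$
(s-z)(g-1)+(1-\kappa)\gamma+t\big(\kappa(\mu+\nu)-(g-1)\big)\leq0 .
$$
If $\kappa(\mu+\nu)>g-1$, all three terms are non-negative, so $z=s$ and $\gamma=t=0$. Then \eqref{eq:1} becomes $s\nu+\deg\bar F\leq0$. This is impossible, since $\deg\bar F\geq0$.
\end{proof}

These two lemmas give the main result of the section.

\begin{thm}\label{thm:C}
Let $n,m\geq1$ and assume that one of the following holds:
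\begin{itemize}
\item $C$ is non-hyperelliptic and $d/n>4g-6$;
\item $\Cliff(C)\geq2$ and $d/n>2g-2+\frac4{g-3}$.
\end{itemize}
Then $D_{E,V}$ is stable for all $(E,V)$ in a dense open subset of $S_0(n,d,n+m)$. In particular, Butler's conjecture holds for $(n,d,n+m)$.
\end{thm}

\begin{proof}
In both cases $\mu>2g-2$ and $\kappa(\mu+2)>g-1$; for the first case note that $\kappa\geq\frac14$. By Lemmas \ref{lem:small} and \ref{lem:large} the conclusion of Proposition \ref{prop:diff} is impossible. So $D$ is stable on a dense open subset of $\cQ$. The $\alpha$-stable systems form an open subset of $\cQ$, which maps onto $S_0(n,d,n+m)$. The assertion follows.
\end{proof}

\begin{rem}
Hyperelliptic curves must be excluded. Let $A$ be the $g^1_2$, let $d=2m+1$ with $m$ large, and let $E$ be stable of rank $n$ and degree $d$. Then $h^0(A\otimes E)=d-n(g-3)<2(n+m)$. By \eqref{eq:ker}, every generating subspace $V$ of dimension $n+m$ gives a non-zero map $D_{E,V}\ra A$, and $D_{E,V}$ is not semistable.
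\end{rem}

At the other end of the range, the conjecture is essentially contained in the known theory of small slopes (see \cite{M1}, \cite{BGMMN}). We include the short argument, since it shows that the number $2$ in Corollary \ref{cor:slopes} is sharp.

\begin{prop}\label{prop:low}
On a non-hyperelliptic curve, Butler's conjecture holds for all types with $d\leq2n$.
\end{prop}

\begin{proof}
Let $(E,V)\in S_0(n,d,k)$ and $D=D_{E,V}$. If $E\simeq S$, then $D\simeq K$ is stable. Otherwise we claim that $H^1(D)=0$. If not, \eqref{eq:ker} provides a non-zero element in the kernel of $V\otimes H^0(K)\ra H^0(E\otimes K)$. This is a non-zero map $S\ra E$ which sends $H^0(S)=H^0(K)^*$ into $V$. Then $d=2n$ and $S$ is a proper subbundle of $E$, so $\alpha$-stability gives $k/n>g/(g-1)$. But by Lemma \ref{lem:STR} and Corollary \ref{cor:mercat}, every Jordan--H\"older factor $Y$ of $E$ has $h^0(Y)\leq\frac g{g-1}\rk Y$. This contradiction proves the claim.

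Now deform $D$ to a stable bundle. As $H^1(D)=0$, the sections in $V^*$ extend, and they still generate. Taking dual spans, we obtain a deformation of $(E,V)$ whose general member has a stable dual span.
\end{proof}

A general curve of genus $g\geq3$ is non-hyperelliptic, and its Clifford index is at least $2$ if $g\geq5$. So Theorem \ref{thm:C} and Proposition \ref{prop:low} have the following consequence.

\begin{cor}\label{cor:final}
On a general curve of genus $g\geq3$, Butler's conjecture holds for $(n,d,n+m)$ in each of the following cases:
\begin{itemize}
\item $d\leq 2n$;
\item $g\neq4$ and $d>2gn$;
\item $g=4$ and $d>10n$.
\end{itemize}
\end{cor}

\end{document}
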